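# Multi-Pass Low-Dimensional Reconciliation for Continuous-Variable Quantum Key Distribution

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a reconciliation method for continuous-variable quantum key distribution (CVQKD) that uses only rotations of dimension 2, 4 or 8, yet produces a virtual Gaussian channel of arbitrarily high dimension $d$. Its public message is exactly independent of the key. With eight-dimensional rotations, the distortion of a binary codeword after $T$ passes is at most $2(3/10)^T$, uniformly in $d$. Every spherical code keeps its ideal frame error probability, up to $\delta$, at a cost of $O(d\log(d/\delta))$ operations and transmitted numbers. The best earlier leakage-free method needs order $d^2$ of each. Coming within $\varepsilon$ of capacity now costs $O(\log(1/\varepsilon))$ operations per sample, instead of $\Omega(1/\varepsilon)$. For binary virtual channels we prove that this order is optimal among circuits of low-dimensional rotations. We also show that two earlier fast methods for high dimensions leak key information.

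## 1 Introduction

The quantum phase of a Gaussian CVQKD protocol leaves Alice and Bob with correlated Gaussian samples. Reconciliation turns these into a common string. At long distances the key rate is a small difference between their mutual information and Eve's information, so a small loss in reconciliation can remove the key altogether.

The standard method is the multidimensional reconciliation of Leverrier et al. [2]. Bob announces a rotation that relates $d$ of his samples to a codeword. The rotation must be independent of the codeword. Alice then sees the codeword through a virtual Gaussian channel, whose quality improves with $d$. The division algebras provide such rotations for $d=1,2,4,8$. For larger $d$, Jouguet, Kunz-Jacques and Leverrier [3] sample a conditioned Haar matrix as a product of Householder reflections. This takes order $d^2$ operations and a message of $d(d+1)/2$ numbers. It remains the fastest construction presented in the 2026 review [4].

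Two proposals avoid the quadratic cost. Gyongyosi and Imre [1] aim at a binary Gaussian channel in any dimension using scalar operations only, and support the approximation by the central limit theorem. Dai et al. [5] rotate the columns and then the rows of a data matrix. Appendix A.1 shows that in both cases the message depends on the key. Slice reconciliation [6], [7] is a different route to high efficiency. It uses multilevel syndrome coding and does not give a Gaussian virtual channel.

We achieve the goals of [1] with a different construction. Bob starts at his data and privately runs a random walk on the sphere backward in time. He then steers the codeword forward along the directions of this walk and announces only the steering rotations. The private directions act as a one-time pad, and the steered codeword approaches the data exponentially fast.

The walk is a parallel version of Kac's walk, as in [10]. The steering rule is the proportional coupling of Pillai and Smith [8], and the contraction of squared coordinates in Step 1 of Proposition 1 is a block version of a calculation in [8], [9]. Time reversal is a familiar tool for such energy-exchange models [11]. Our lower bound uses Ailon's matrix entropy [12]. To our knowledge, the use of a coupling as a reconciliation protocol and the resulting bounds are new.

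The contributions are as follows:

- *The method is exactly leakage-free for every codebook, dimension and number of passes (Lemma 2).*
- *Its distortion decays exponentially at a dimension-free rate (Proposition 1).*
- *It reproduces the ideal $d$-dimensional channel for every spherical code and every decoder in quasi-linear time (Theorem 1).*
- *It approaches both the binary and the Gaussian capacity exponentially fast in the number of passes, at every signal-to-noise ratio (Theorem 2).*
- *No circuit of low-dimensional rotations approaches the binary capacity with a smaller order of cost (Theorem 3).*

Section 2 fixes the model and Section 3 defines the method. Section 4 contains the main proofs, Section 5 evaluates the bounds, and Section 6 concludes.

## 2 System Model

### 2.1 Coding Scheme

After sifting and normalization, a block of Bob's data is $Y\sim\mathcal N(0,I_d)$. Alice holds
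$$X=\rho Y+\sigma N,\qquad \rho^2+\sigma^2=1,\quad 0<\rho<1,$$
where $N$ is an independent standard Gaussian vector. This covers one-way CVQKD and the two-way model of [1]. The signal-to-noise ratio (SNR) is $s=\rho^2/\sigma^2$. Information is measured in nats unless bits are stated. The mutual information per sample is $I_{AB}=\frac12\ln(1+s)$, and $C(s)$ denotes the capacity of the binary-input Gaussian channel.

We use reverse reconciliation. Bob draws a codeword $U$ with $\|U\|^2=d$, independently of the data and of Eve's system $E$. From $Y$, $U$ and private randomness he computes a public message $M$, which specifies an orthogonal matrix $R$. Alice computes
$$S=R^{\mathsf T}X/\sigma=\sqrt s\,R^{\mathsf T}Y+N'. \tag{1}$$
Here $N'=R^{\mathsf T}N$ is standard Gaussian and independent of $(Y,U,M)$.

The scheme is *leakage-free* if $M$ is independent of $U$. In that case, as shown in [2],
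$$I(U;M,E)=I(U;E\mid M)\le I(U,M;E)\le I(Y;E). \tag{2}$$
A decodable code of rate $\beta I_{AB}$ therefore yields the usual asymptotic key rate $\beta I_{AB}-\chi_{BE}$, where $\chi_{BE}$ is Eve's Holevo information per sample.

Let $r=\|Y\|/\sqrt d$. If $rRU=Y$ and $r$ is announced, then $S$ equals
$$S^\circ=\sqrt s\,rU+N'. \tag{3}$$
We call (3) the *ideal $d$-dimensional channel*. It is the channel produced by [3], and its known gain $r$ tends to 1 as $d$ grows.

### 2.2 Uniform Distribution in the Spherical Space

Let $Z$ be uniform on the sphere of radius $\sqrt d$. For any partition of the coordinates into blocks, the directions of the blocks are uniform, mutually independent, and independent of the block norms. The squares $q_j=Z_j^2$ satisfy
$$\mathbb Eq_j=1,\qquad \mathbb Eq_j^2=\frac{3d}{d+2},\qquad \mathbb Eq_jq_k=\frac d{d+2}\quad(j\ne k). \tag{4}$$

The vector $Y/r$ has this distribution and is independent of $r$. We also have $\mathbb E\|Y\|^3=(d+1)\mathbb E\|Y\|$. This identity has two consequences:
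$$(\mathbb Er)^2\ge\frac d{d+1},\qquad \operatorname{Var}\|Y\|\ge\frac1\pi. \tag{5}$$
The first follows from $(\mathbb E\|Y\|^2)^2\le\mathbb E\|Y\|\,\mathbb E\|Y\|^3$. For the second, apply Cauchy–Schwarz to $\operatorname{Cov}(\|Y\|,\|Y\|^2)=\mathbb E\|Y\|\ge\sqrt{2d/\pi}$, using $\operatorname{Var}\|Y\|^2=2d$.

For $b\in\{2,4,8\}$ there are $b\times b$ signed permutation matrices $L_1,\dots,L_b$ such that $L_1v,\dots,L_bv$ is an orthonormal basis for every unit vector $v$ [2]. The matrix $L(\alpha)=\sum_k\alpha_kL_k$ is orthogonal whenever $\|\alpha\|=1$. For unit vectors $v$ and $w$, put
$$\alpha(v,w)=\big(\langle L_kv,w\rangle\big)_{k=1}^b. \tag{6}$$
Then $L(\alpha(v,w))v=w$. For fixed $v$ the map $w\mapsto\alpha(v,w)$ is orthogonal, so it sends a uniform direction to a uniform direction. For $b=2$, formula (6) is subtraction of angles modulo $2\pi$.

## 3 Multi-Pass Reconciliation

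### 3.1 Notations

Fix $b\in\{2,4,8\}$, a multiple $d$ of $b$, and a number of passes $T\ge1$. For a vector $v$, the restriction to a block $B$ is $v_B$. Squares and square roots of vectors are taken coordinatewise, and $\mathbf 1$ is the all-ones vector.

Let $\Gamma$ be a 2-transitive group of permutations of the $d$ coordinates. The symmetric group always works. If $d$ is a power of two, one may take the affine maps of the field $\mathbb F_d$, each described by $2\log_2d$ bits.

The *interleavers* are $T$ public, independent, uniform elements of $\Gamma$. The $t$-th one maps the partition into consecutive blocks of size $b$ to a partition $\mathcal P_t$. Two distinct coordinates share a block of $\mathcal P_t$ with probability $(b-1)/(d-1)$. Define
$$\lambda=\frac3{b+2}\cdot\frac{d-b}{d-1}\le\frac3{b+2}. \tag{7}$$

### 3.2 Run of the Reconciliation

1. **Private backward walk.** Bob sets $Z_T=Y/r$. For $t=T,\dots,1$ and each $B\in\mathcal P_t$, he draws a fresh uniform unit vector $\xi_{t,B}\in\mathbb R^b$ and sets
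$$\omega_{t,B}=Z_{t,B}/\|Z_{t,B}\|,\qquad Z_{t-1,B}=\|Z_{t,B}\|\,\xi_{t,B}.$$

2. **Forward steering.** Bob sets $V_0=U$. For $t=1,\dots,T$ and each $B\in\mathcal P_t$, he computes
$$\alpha_{t,B}=\alpha\!\left(\frac{V_{t-1,B}}{\|V_{t-1,B}\|},\ \omega_{t,B}\right),\qquad V_{t,B}=\|V_{t-1,B}\|\,\omega_{t,B}.$$
If $V_{t-1,B}=0$, he uses a fixed unit vector as its direction.

3. **Message.** $M$ consists of $r$, the interleavers and all the $\alpha_{t,B}$.

4. **Decoding.** Let $R_t$ act as $L(\alpha_{t,B})$ on each $B\in\mathcal P_t$, and let $R=R_T\cdots R_1$. Then $RU=V_T$. Alice computes $S$ from (1), one pass at a time, and gives it to her decoder.

Each party performs $O(dT)$ operations. Apart from the interleavers, the message has $dT+1$ real numbers.

### 3.3 Achieving the Uniform Distribution

**Lemma 1.** *Conditionally on $U$, $r$ and the interleavers, the vectors $Z_0$ and $\omega_{t,B}$ are mutually independent and uniform on their spheres. Moreover, $Z_{t,B}=\|Z_{t-1,B}\|\,\omega_{t,B}$ for $B\in\mathcal P_t$.*

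**Proof.** We use downward induction on $t$. Suppose that $Z_t$ and the directions $\omega_{t+1},\dots,\omega_T$ are independent and uniform. This is true for $t=T$.

By Section 2.2, $Z_t$ splits into its block norms and independent uniform directions $\omega_t$. The vector $Z_{t-1}$ combines the same norms with fresh uniform directions. Hence it is uniform and independent of $(\omega_t,\dots,\omega_T)$, which completes the induction. The last assertion holds because each step preserves the block norms. ∎

### 3.4 Security

**Lemma 2.** *For every distribution of $U$ and every fixed choice of interleavers, $M$ is independent of $U$.*

**Proof.** Condition on $U$, $r$, the interleavers and $\omega_1,\dots,\omega_{t-1}$. These determine $V_{t-1}$ and all earlier $\alpha$'s. By Lemma 1, the $\omega_{t,B}$ are still independent and uniform. By (6), so are the $\alpha_{t,B}$.

Thus, given $U$, $r$ and the interleavers, all the $\alpha_{t,B}$ are independent and uniform. Finally, $r$ and the interleavers are independent of $U$. ∎

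So (2) holds however few passes are used. As in [2], [3], the only assumption needed on $Y$ is spherical symmetry.

### 3.5 Noise on the Data

The steered codeword $V_T$ only approximates $Z_T$. We measure the error by the distortion
$$D_T=\frac1d\,\mathbb E\|V_T-Z_T\|^2,$$
where the expectation includes the interleavers. For binary codewords, $V_T$ does not depend on $U$. By averaging, one fixed list of interleavers therefore attains the distortion bound below for all binary codes.

Rounding the message is post-processing and cannot create leakage. If each $\alpha_{t,B}$ is replaced by a unit vector within distance $\eta$, then $R$ moves by at most $T\eta$ in operator norm. Hence $\sqrt{D_T}$ grows by at most $T\eta$.

## 4 Theorems and Proofs

We first bound the distortion. For a codeword $u$, let $\kappa(u)=\|u^2-\mathbf 1\|^2/d$. This is zero for binary codewords and is always at most $d-1$.

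**Proposition 1** (Exponential contraction). *Let $c_U=2\,\mathbb E\big(1+\sqrt{\kappa(U)}\big)^2$. Then*
$$D_T\le c_U\lambda^T.$$
*Here $c_U=2$ for binary codewords, and $c_U\le4d$ in general.*

**Proof.** Condition on $U=u$, and put $p=Z_T^2$ and $q=Z_0^2$. If $i$ and $j$ lie in the same block of $\mathcal P_t$, define
$$(K_t)_{ij}=\omega_{t,i}^2,\qquad (K'_t)_{ij}=\xi_{t,i}^2.$$
All other entries are zero. The columns of both matrices sum to one. Let $K=K_T\cdots K_1$ and $K'=K'_1\cdots K'_T$. Then
$$V_T^2=Ku^2,\qquad p=Kq,\qquad q=K'p.$$
By Lemma 1, $K$ is independent of $q$. By construction, $K'$ is independent of $p$.

Within a block $B$, both $(K_t)_{ij}Z_{t-1,j}^2$ and $Z_{t,i}^2(K'_t)_{ji}$ equal $Z_{t,i}^2Z_{t-1,j}^2/\|Z_{t,B}\|^2$. Thus $K_t\operatorname{diag}(Z_{t-1}^2)=\operatorname{diag}(Z_t^2)K_t'^{\mathsf T}$. Iterating gives the reversal identity
$$K_{ij}\,q_j=p_i\,K'_{ji}. \tag{8}$$

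*Step 1: contraction of the backward matrices.* Let $h$ be a fixed vector with zero sum. A uniform unit vector $\xi\in\mathbb R^b$ has $\mathbb E\sum_i\xi_i^4=3/(b+2)$. Therefore
$$\mathbb E\|K'_th\|^2=\frac3{b+2}\,\mathbb E\sum_{B\in\mathcal P_t}\Big(\sum_{j\in B}h_j\Big)^2=\frac3{b+2}\Big(1-\frac{b-1}{d-1}\Big)\|h\|^2=\lambda\|h\|^2.$$
The vector $K'_th$ again has zero sum, and the $K'_t$ are independent. Hence $\mathbb E\|K'h\|^2=\lambda^T\|h\|^2$.

*Step 2: the rows of $K$ are nearly constant.* Let $A=K\mathbf 1$, whose entries are almost surely positive. Define
$$\Theta=\mathbb E\sum_{i,j}\frac{(K_{ij}-A_i/d)^2}{A_i},\qquad F_{ij}=q_j\Big(K_{ij}-\frac{p_i}d\Big).$$
By (8), $F_{ij}=p_i\big(K'(e_i-p/d)\big)_j$, where $e_i$ is the $i$-th basis vector. Since $e_i-p/d$ has zero sum, Step 1 and (4) give
$$\mathbb E\sum_{i,j}\frac{F_{ij}^2}{p_i}=\lambda^T\,\mathbb E\sum_ip_i\Big\|e_i-\frac pd\Big\|^2=\lambda^T\,\mathbb E\Big(d-\frac{\|p\|^2}d\Big)=\lambda^T\frac{d(d-1)}{d+2}.$$

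Now condition on $K$. Using $p=Kq$ and (4),
$$\mathbb E[p_i\mid K]=A_i,\qquad \mathbb E[F_{ij}\mid K]=K_{ij}-\frac{A_i+2K_{ij}}{d+2}=\frac d{d+2}\Big(K_{ij}-\frac{A_i}d\Big).$$
By Cauchy–Schwarz, $\mathbb E[F_{ij}^2/p_i\mid K]\ge\mathbb E[F_{ij}\mid K]^2/A_i$. Summing over $i$ and $j$ yields
$$\Theta\le\frac{(d+2)(d-1)}d\,\lambda^T. \tag{9}$$

*Step 3: symmetry.* The matrix $G=\mathbb E[K^{\mathsf T}\operatorname{diag}(A)^{-1}K]$ has entries in $[0,1]$. It is invariant under relabeling by $\Gamma$. By 2-transitivity, $G=\gamma I+\gamma'\mathbf 1\mathbf 1^{\mathsf T}$ for some scalars $\gamma,\gamma'$. Also
$$\Theta=\operatorname{tr}G-\mathbf 1^{\mathsf T}G\mathbf 1/d=(d-1)\gamma.$$
Let $a$ be a fixed nonnegative vector with sum $d$. The inequality $(\sqrt x-\sqrt y)^2\le(x-y)^2/y$ and (9) give
$$\mathbb E\big\|\sqrt{Ka}-\sqrt A\big\|^2\le(a-\mathbf 1)^{\mathsf T}G(a-\mathbf 1)\le\frac{d+2}d\,\lambda^T\|a-\mathbf 1\|^2. \tag{10}$$

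*Step 4: conclusion.* For $a=u^2$, the right side of (10) is at most $2d\kappa(u)\lambda^T$. Since $q$ is independent of $K$, we may also take $a=q$ and average. By (4), the result is $2(d-1)\lambda^T$.

Both $V_{T,i}$ and $Z_{T,i}$ are nonnegative multiples of $\omega_{T,i}$. Hence $\|V_T-Z_T\|=\|\sqrt{Ku^2}-\sqrt{Kq}\|$. The triangle inequality in $L^2$ now gives
$$\mathbb E\|V_T-Z_T\|^2\le2d\big(1+\sqrt{\kappa(u)}\big)^2\lambda^T.$$
Averaging over $U$ completes the proof. ∎

The first theorem converts this into an error probability. The block length $d$ may be the length of the whole frame.

**Theorem 1** (Error probability). *For every distribution of $U$ on the sphere of radius $\sqrt d$, the laws of $(U,M,S)$ and $(U,M,S^\circ)$ are within total variation distance*
$$\delta_T=\sqrt{\frac{c_U\,s\,d\,\lambda^T}{2\pi}}.$$
*Thus the frame error probability of any code and any decoder exceeds its value on the ideal channel (3) by at most $\delta_T$. At fixed $s$, the bound $\delta_T\le\delta$ is reached with $O(d\log(d/\delta))$ operations and transmitted numbers.*

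**Proof.** Given $(Y,U,M)$, both $S$ and $S^\circ$ are Gaussian with identity covariance. Their means are at distance
$$\sqrt s\,\|R^{\mathsf T}Y-rU\|=\sqrt s\,r\,\|Z_T-V_T\|.$$
Two such Gaussians with means at distance $x$ have total variation distance at most $x/\sqrt{2\pi}$. Average this bound, and apply Cauchy–Schwarz, $\mathbb Er^2=1$ and Proposition 1. The cost follows from $c_U\le4d$ and $\lambda\le3/4$. ∎

To approach capacity, the number of passes need not grow with the frame length. For $U$ uniform on $\{\pm1\}^d$, define the average capacity of the virtual bit channels:
$$J=\frac1d\sum_{k=1}^dI(U_k;S_k\mid M).$$

**Theorem 2** (Achievable rates). *Code across independent blocks of length $d$, with $T$ passes per block.*

*(a) With binary codewords and the ordinary log-likelihood ratios $2\sqrt s\,S_k$, every rate below*
$$C(s)-s(1+s)\Big(\lambda^T+\frac1{2d}\Big)$$
*is achievable. The same expression is a lower bound on $J$.*

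*(b) With Gaussian codebooks, every rate below*
$$I_{AB}-s\Big(6\lambda^T+\frac1d\Big)$$
*is achievable. Here each block of the codeword is rescaled to norm $\sqrt d$ before steering.*

**Proof.** We use the standard threshold argument for mismatched decoding (see [13]). Suppose that a score $\iota(u,S)$ satisfies $\mathbb E_{U'}e^{\iota(U',S)}=1$ for every $S$, where $U'$ is an independent input.

Draw a random code of rate $\varrho$ over $n$ blocks, and accept a codeword if its total score exceeds $nd(\varrho+\eta)$, with $\eta>0$. By Markov's inequality and a union bound, some wrong codeword is accepted with probability at most $e^{-nd\eta}$. By the law of large numbers, the correct one is accepted with probability tending to one if $\varrho+\eta<\mathbb E\,\iota(U,S)/d$. It therefore suffices to bound $\mathbb E\,\iota$.

Write $Y'=R^{\mathsf T}Y$, $D=\mathbb E\|Y'-U\|^2/d$ and $\mu=\mathbb Er$.

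(a) The gain $r$ is independent of $(Z_T,V_T)$. By (5) and Proposition 1,
$$D=2(1-\mu)+\mu D_T\le\frac1d+2\lambda^T.$$
Take $\iota(u,S)=\sum_k\ln\big[2/(1+e^{-2\sqrt s\,u_kS_k})\big]$. Gibbs' inequality gives $J\ge\mathbb E\,\iota/d$.

For a standard normal variable $\nu$, let $\varphi(x)=\mathbb E\ln(1+e^{-2sx-2\sqrt s\,\nu})$. Then
$$\ln2-\varphi(1)=C(s),\qquad -s\le\varphi'(1)\le0,\qquad 0\le\varphi''\le s^2.$$
Let $\Delta=U_kY'_k-1$ for a uniformly random index $k$. We have $\mathbb E\Delta^2=D$ and $\mathbb E(1+\Delta)^2=1$, so $\mathbb E\Delta=-D/2$. By (1) and Taylor's formula,
$$\frac{\mathbb E\,\iota}d=\ln2-\mathbb E\varphi(1+\Delta)\ge C(s)-\frac{sD}2-\frac{s^2D}2.$$

(b) Let $U\sim\mathcal N(0,I_d)$. Lemma 2 applies unchanged. The norm of $U$ is independent of its direction and of $Y$. By (4), the rescaled vector has $\mathbb E\kappa\le2$, so its constant in Proposition 1 is at most $2(1+\sqrt2)^2<12$. Hence
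$$D=2(1-\mu^2)+\mu^2D_T\le\frac2d+12\lambda^T.$$
Take the score
$$\iota(u,S)=dI_{AB}-\frac{\|S-\sqrt s\,u\|^2}2+\frac{\|S\|^2}{2(1+s)}.$$
It is the log-ratio of the densities of $\mathcal N(\sqrt s\,u,I_d)$ and $\mathcal N(0,(1+s)I_d)$, so it is correctly normalized. By (1), $\mathbb E\|S\|^2=d(1+s)$ and $\mathbb E\|S-\sqrt s\,U\|^2=d(1+sD)$. Thus $\mathbb E\,\iota/d=I_{AB}-sD/2$. ∎

We now turn to the converse. Let $v_s$ be the posterior variance of a uniform sign observed through a Gaussian channel of SNR $s$. It is known that $C'(s)=\frac12\mathbb Ev_s$ [14] and $C''(s)=-\frac12\mathbb Ev_s^2<0$ [15]. Define
$$g(s)=\inf_{a\ge0,\ a\ne1}\frac{C(s)+sC'(s)(a^2-1)-C(sa^2)}{(a-1)^2}. \tag{11}$$
The ratio is continuous, and it is positive by strict concavity. It tends to $-2s^2C''(s)$ as $a\to1$ and to $sC'(s)$ as $a\to\infty$. Therefore $0<g(s)\le sC'(s)$.

**Theorem 3** (Lower bound on the cost). *Consider any leakage-free scheme of Section 2.1 with $U$ uniform on $\{\pm1\}^d$. The message may contain arbitrary further information, such as block norms. Then*
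$$C(s)-J\ge\frac{g(s)}{6\pi d}. \tag{12}$$
*Suppose also that $R$ is a product of permutations and of orthogonal gates, each acting on at most $b\ge2$ coordinates. If the expected number of gates is $dT/b$, then*
$$C(s)-J\ge\frac{g(s)}{360}\,b^{-2T}. \tag{13}$$

**Proof.** *Step 1: a small loss forces a small distortion.* Let $Y'=R^{\mathsf T}Y$. Fix $k$ and condition on $M$. The sign $U_k$ remains uniform.

Let $Q_\pm$ be the quantile functions of $Y'_k$ given $U_k=\pm1$. Evaluate them at a uniform variable $W$ independent of $U_k$, and put $m=(Q_++Q_-)/2$ and $a=(Q_+-Q_-)/2$. Then $(U_k,Y'_k)$ has the law of $(U_k,m+aU_k)$.

Revealing $W$ cannot decrease the information. Using (11), $\mathbb EY_k'^2=\mathbb E[m^2+a^2]$ and $g(s)\le sC'(s)$, we obtain
$$I(U_k;S_k)\le\mathbb E\,C(sa^2)\le C(s)+sC'(s)\big(\mathbb EY_k'^2-1\big)-g(s)\,\mathbb E\big[m^2+(|a|-1)^2\big]. \tag{14}$$

Both quantile functions are nondecreasing. So it is impossible that $Q_+<0<Q_-$ at one point and $Q_-<0<Q_+$ at another. Consequently there is a sign $\theta_k$ such that $\theta_ka<0$ implies $|m|\ge|a|$.

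If $\theta_ka\ge0$, then $(a-\theta_k)^2=(|a|-1)^2$. Otherwise $(a-\theta_k)^2=(|a|-1)^2+4|a|$, and
$$4|a|\le5\big[a^2+(|a|-1)^2\big]\le5\big[m^2+(|a|-1)^2\big].$$
Combining the two cases,
$$\mathbb E(Y'_k-\theta_kU_k)^2=\mathbb E\big[m^2+(a-\theta_k)^2\big]\le6\,\mathbb E\big[m^2+(|a|-1)^2\big].$$
We may take $\theta_k(M)$ to be the sign that minimizes the left side, which is a measurable choice.

Let $\tilde U_k=\theta_k(M)U_k$ and $V=R\tilde U$. The vector $\tilde U$ is uniform on $\{\pm1\}^d$ and independent of $M$. Average (14) over $k$ and $M$, and use $\mathbb E\|Y'\|^2=d$. This gives
$$C(s)-J\ge\frac{g(s)}6\,D,\qquad D=\frac1d\,\mathbb E\|Y-V\|^2. \tag{15}$$
Since $\|V\|$ is constant, $dD\ge\operatorname{Var}\|Y\|$. Now (5) proves (12).

*Step 2: a small distortion forces $R$ to be dense.* Let $i$ be a uniformly random index, and put $\zeta=\mathbb E\sum_jR_{ij}^4$. Given $M$ and $i$, the variable $V_i$ is a sum of independent signs whose weights have unit norm. Hence $\mathbb EV_i^4=3-2\zeta$ and $\mathbb EV_i^6\le15$. The Gaussian variable $Y_i$ has corresponding moments 3 and 15. By the Cauchy–Schwarz and Hölder inequalities,
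$$2\zeta=\mathbb E\big[(Y_i-V_i)(Y_i^3+Y_i^2V_i+Y_iV_i^2+V_i^3)\big]\le4\sqrt{15D}.$$
Thus $D\ge\zeta^2/60$.

*Step 3: a dense $R$ needs many gates.* Following [12], let $\Phi(R)=-\sum_{i,j}R_{ij}^2\ln R_{ij}^2$. This vanishes at the identity and is unchanged by permutations.

A gate acting on at most $b$ rows preserves, in each column $j$, the sum $w_j$ of the squared entries in those rows. The contribution of these entries to $\Phi$ lies between $-w_j\ln w_j$ and $-w_j\ln w_j+w_j\ln b$. Since $\sum_jw_j\le b$, the gate increases $\Phi$ by at most $b\ln b$. Hence $\mathbb E\Phi(R)\le dT\ln b$.

Apply Jensen's inequality within each row, and then over rows and messages:
$$\zeta\ge e^{-\mathbb E\Phi(R)/d}\ge b^{-T}.$$
Together with Step 2 and (15), this proves (13). ∎

**Corollary 1.** *Fix $s>0$ and $b\in\{2,4,8\}$. Among the schemes of Theorem 3, over all dimensions, the least cost $T_\varepsilon$ that attains $J\ge C(s)-\varepsilon$ satisfies*
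$$\frac{\ln(1/\varepsilon)}{2\ln b}-O(1)\le T_\varepsilon\le\frac{\ln(1/\varepsilon)}{\ln((b+2)/3)}+O(1)\qquad(\varepsilon\to0).$$
*The Householder method [3] needs $\Omega(1/\varepsilon)$ operations and transmitted numbers per sample for the same accuracy.*

**Proof.** The lower bound is (13). The upper bound is Theorem 2(a) with $d\ge s(1+s)/\varepsilon$. By (12), the Householder method needs $d=\Omega(1/\varepsilon)$, and its cost per sample is of order $d$. ∎

## 5 Numerical Evaluation

The numbers for our method are evaluations of the bounds above. No simulation was performed.

### 5.1 Reconciliation Characteristics

Table 1 compares the rotation-based and scalar methods.

**Table 1.** Cost per sample in dimension $d$.

| Method | Dimensions | Operations and transmitted numbers | Leakage-free |
|---|---|---|---|
| Division algebras [2] | $1,2,4,8$ | $O(1)$ | yes |
| Householder [3] | all | $\Theta(d)$ | yes |
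| Scalar [1] | all | $O(1)$ | no |
| Cross-rotation [5] | powers of two | $O(\log d)$ | no (shown for $d=64$) |
| This work, within $\delta$ of (3) | all even | $O(\log(d/\delta))$ | yes |

For a binary code of rate $1/2$, reference [3] reports efficiencies of 91.7% at $d=8$ and 96.9% at $d=64$, relative to the binary-input capacity. The threshold of that code on the binary Gaussian channel corresponds to 98.2%. The choice $d=64$ costs 32.5 transmitted numbers per sample.

Take instead $b=8$, $d=2^{20}$ and $s=1.097$. Theorem 1 gives $\delta_T<10^{-3}$ at $T=23$. Thus 23 numbers per sample reproduce the channel of dimension $2^{20}$ to that accuracy. The Householder method needs more than $5\times10^5$ numbers per sample in this dimension.

### 5.2 Noise Analysis

Table 2 evaluates Theorem 2(a) at three operating points of [3].

**Table 2.** Upper bounds on the efficiency loss $(C(s)-J)/I_{AB}$ for $b=8$ and $d=2^{20}$.

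| $s$ | $T=6$ | $T=8$ | $T=10$ |
|---|---|---|---|
| 0.029 | $1.6\times10^{-3}$ | $1.4\times10^{-4}$ | $1.4\times10^{-5}$ |
| 0.161 | $1.9\times10^{-3}$ | $1.7\times10^{-4}$ | $1.6\times10^{-5}$ |
| 1.097 | $4.6\times10^{-3}$ | $4.2\times10^{-4}$ | $4.0\times10^{-5}$ |

The inefficiency of a practical code comes on top of these losses. As $s\to0$, the ideal channel (3) has relative loss $s/d+O(s^2)$. At very low SNR and moderate accuracy, the eight-dimensional method [2] therefore remains the cheaper choice.

## 6 Conclusions

A logarithmic number of passes of low-dimensional rotations gives the virtual channel of high-dimensional reconciliation, with no leakage. The cost per sample of a loss $\varepsilon$ falls from order $1/\varepsilon$ to order $\log(1/\varepsilon)$.

The matching lower bound covers rotation circuits followed by bitwise soft decisions. It does not cover other receivers, such as the multilevel decoders of slice reconciliation. The security statement is (2), under the same hypothesis as [2], [3], and we make no new finite-size claim about general attacks. The optimal constant in Corollary 1 remains open.

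## A Appendix

### A.1 Leakage of Earlier Fast Methods

**Scalar reconciliation [1].** Bob splits a key symbol, which takes one of two real values, into shares $U_i$ that sum to it. He announces $W_i=\Psi(Y_i)U_i$, where $\Psi$ is the Gaussian distribution function. Each $\Psi(Y_i)$ is uniform on $(0,1)$ and independent of the shares.

The conditional mean of $\sum_iW_i$ is therefore half the key symbol, so the message depends on the key. In the numerical example of [1], sixteen shares equal to $\pm25$ sum to $\pm400$. There the sign of any single $W_i$ reveals the key bit.

**Cross-rotation [5].** For $d=64$, the data form an $8\times8$ matrix. Let $h$ be the vector of column norms, scaled to unit length. After the column rotations, row $l$ is proportional to $\tau_l\circ h$, where $\tau_l$ is a sign vector and $\circ$ is the coordinatewise product. Bob then announces orthogonal matrices $O_l$ with
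$$O_l(\tau_l\circ h)=u_l/\sqrt8,\qquad l=1,\dots,8,$$
where the uniform rows $u_l\in\{\pm1\}^8$ carry the 64 key bits.

Given the message and $u_1$, Eve obtains $h$ as the coordinatewise absolute value of $O_1^{\mathsf T}u_1/\sqrt8$. For $l\ge2$, suppose that a sign vector $u'$ is consistent with $O_l$ and $h$. Then $O_l^{\mathsf T}u'=\tau\circ O_l^{\mathsf T}u_l$ for some sign vector $\tau$. Taking inner products with $O_l^{\mathsf T}u_l$ gives
$$\sum_k\tau_kh_k^2=\frac{\langle u',u_l\rangle}8\in\tfrac14\mathbb Z.$$

The vector $h^2$ has a density on the simplex. Almost surely, then, this equation forces $\tau=\pm\mathbf 1$, and so $u'=\pm u_l$. Given the message, the entropy of the key bits is at most $8+7=15$ bits. The message thus reveals at least 49 of the 64 bits.

The independence argument in [5] takes the input of the second stage to be a single sign vector. It does not account for the vector $h$ shared by all rows.

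### A.2 Notations

| Notation | Description |
|---|---|
| $X,\ Y$ | Alice's and Bob's normalized data |
| $U,\ M$ | Codeword and public message |
| $S,\ S^\circ$ | Outputs of the actual and the ideal virtual channel |
| $d,\ b,\ T$ | Block dimension, rotation dimension, number of passes |
| $Z_t,\ V_t$ | Private walk and steered codeword |
| $\lambda,\ D_T$ | Contraction factor and distortion |
| $I_{AB},\ C(s),\ J$ | Gaussian capacity, binary capacity, average bit-channel capacity |
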